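# Constrained quantization of the mixed coadjoint orbits of the infinite unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landsman realized the finite-rank coadjoint orbits of the infinite unitary group as reductions of $S=H\otimes\mathbb C^{M+N}$ by $U(M,N)$. For $M,N>0$ he could quantize this reduction only when $\dim H<\infty$, and only after shifting the inducing weight by $\dim H$. We remove both restrictions. We construct an invariant positive Kähler polarization on a dense open subset of $S$ and compute its quantization, in finite and infinite dimension. Rieffel induction from $U(M,N)$ then gives every Kirillov–Ol'shanskii representation. A second polarization gives the same representations from the half-form weights that Landsman proposed to use. We also show that a dimension-dependent shift is unavoidable if one insists on quantizing the linear observables.

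## 1. Introduction

### Setting

Fix $M,N\ge1$. Put $r=M+N$, $\eta=\operatorname{diag}(1_M,-1_N)$, $G=U(M,N)$ and $K=U(M)\times U(N)$. Let $H$ be a separable Hilbert space of dimension $k$, with $r\le k\le\infty$. Inner products are linear in the first variable. The classical system is
$$S=\operatorname{Hom}(\mathbb C^r,H),\qquad \theta_\psi(\xi)=\operatorname{Im}\operatorname{tr}(\eta\psi^*\xi),\qquad \omega(\xi,\xi')=d\theta(\xi,\xi')=-2\operatorname{Im}\operatorname{tr}(\eta\,\xi'^*\xi).$$
The group $U(H)\times G$ acts by $\psi\mapsto h\psi g^{-1}$.

Let $\Lambda$ be the set of weights
$$\lambda=(m_1,\dots,m_M,-n_N,\dots,-n_1),$$
where $m,n$ are partitions, with zeros allowed. Put $|\lambda|=\sum m_i+\sum n_j$. Write $\lambda[t]$ for the weight obtained by adding $t$ to every $m_i$.

For $k=\infty$ let $H^\lambda=\mathbb S_m(H)\otimes\overline{\mathbb S_n(H)}$, where $\mathbb S$ denotes a Schur functor. As $M,N,\lambda$ vary, these are exactly the irreducible unitary representations of $U_0(H)=\{h\in U(H):h-1\text{ is compact}\}$ [Ki, O1; see N, Theorem 3.17]. For $k<\infty$ let $H^\lambda$ be the irreducible summand of this tensor product with highest weight $(m_1,\dots,m_M,0,\dots,0,-n_N,\dots,-n_1)$.

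Let $\tau_\mu$ be the irreducible $K$-module with highest weight $\mu$. Let $\pi_\mu$ be the holomorphic discrete series representation of $G$ with $K$-types $\tau_\mu\otimes\operatorname{Sym}(\mathbb C^M\otimes\mathbb C^{N*})$. It exists exactly when
$$\mu_M-\mu_{M+1}>r-1.\tag{1}$$
In [L], $\mu$ is called its highest weight. Half-integral weights refer to the double cover on which $\det^{1/2}$ is defined.

Given a unitary $U(H)\times G$-module $\mathcal F$ and a unitary $G$-module $\pi$, the *Rieffel-induced* module $\operatorname{Ind}_{\mathcal F}\pi$ is the separated completion of a dense subspace of $\mathcal F\otimes\pi$ for the form $\int_G(g\Psi,\Psi')\,dg$. The subspace we use is specified in Lemma 4.

### Previous results

Landsman [L] proved the following.

* If $m_M,n_N>0$, the reduction of $S$ at $\lambda$ is the coadjoint orbit $\mathcal O_\lambda$ of $U_0(H)$ with nonzero eigenvalues $\lambda_j$ (Theorem 5).
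* In the compact case $N=0$, Rieffel induction on Fock space from $\tau_\lambda$ gives $H^\lambda$, also for $k=\infty$ (Theorem 6).
* For $M,N>0$ and $k<\infty$, Rieffel induction on the oscillator representation gives $H^\lambda$ if one induces from $\pi_{\lambda[k]}$ (Theorem 7).

He observed that the inducing weight should not depend on $k$. The naive choice is $\lambda$. The choice he derived from the orbit method, for strictly decreasing $m$ and $n$, is $\lambda+\sigma$, where
$$\sigma_i=\tfrac{N-M}2+i-\tfrac12\quad(1\le i\le M),\qquad \sigma_{r+1-j}=-\left(\tfrac{M-N}2+j-\tfrac12\right)\quad(1\le j\le N).\tag{2}$$
Both choices fail for the oscillator representation. He left this difficulty, and the case $k=\infty$, open [L, §3].

Goffeng, Mesland and Şengün [GMS], building on Li [Li], have since realized theta lifting as Rieffel induction for type I dual pairs. They treat tempered representations of the smaller group, and all unitary representations in the stable range; see the survey [Se]. These results use the oscillator representation of a finite-dimensional dual pair, so the shift remains.

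Hochs [Ho] and Paradan [P] proved that quantization commutes with reduction at discrete series, for index-theoretic or formal quantization of finite-dimensional manifolds under cocompactness or properness hypotheses. Balleier and Wurzbacher [BW] derived Howe duality from Kähler quantization for compact groups. Ol'shanskii [O2] developed Howe duality between infinite-dimensional groups and compact groups. To my knowledge, no earlier work quantizes Landsman's noncompact reduction for $k=\infty$.

### New results

There is no invariant positive Kähler polarization on all of $S$. There is one on the dense open set
$$S^\circ=\{\psi:\ \psi v\ne0\text{ whenever }v\ne0\text{ and }v^*\eta v=0\},$$
which contains all injective maps, and hence all of Landsman's constraint surfaces.

**Theorem A.** The manifold $(S^\circ,\omega)$ has a $U(H)\times G$-invariant positive Kähler structure $I$, with Kähler potential $\Phi(\psi)=\operatorname{tr}|\psi\eta\psi^*|$. At an injective $\psi$,
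$$I_\psi\xi=i\,\xi\,\operatorname{sgn}(\eta\psi^*\psi).$$
No larger invariant open subset of $S$ has an invariant positive Kähler structure.

The construction gives a holomorphic map $S^\circ\to G/K$. Let $\Delta$ be the pullback of the determinant of the tautological bundle of positive $M$-planes. Let $\mathcal F_t$ be the quantization of $(S^\circ,\omega,I)$ twisted by $\Delta^t$. For $k<\infty$ this is ordinary Kähler quantization with Liouville measure. For $k=\infty$ the norm of a homogeneous section is the limit of its finite-dimensional norms. Section 3 gives the definition.

**Theorem B.** For every $r\le k\le\infty$ and every integer $t$,
$$\mathcal F_t\cong\bigoplus_{\lambda\in\Lambda,\ m_M+n_N+t\ge r}H^\lambda\otimes\overline{\pi_{\lambda[t]}}$$
as a unitary $U(H)\times G$-module. For each $\lambda$ in this sum, $\operatorname{Ind}_{\mathcal F_t}\pi_{\lambda[t]}\cong H^\lambda$. Induction from any other discrete series representation gives $0$.

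Three values of $t$ are of particular interest.

* For $t=0$ there is no twist and no shift: $\operatorname{Ind}_{\mathcal F_0}\pi_\lambda\cong H^\lambda$ for every $\lambda\in\Lambda$ for which $\pi_\lambda$ exists.
* For $t=r$ the twist is the canonical bundle of $G/K$, up to a character of $G$, and every $\lambda\in\Lambda$ occurs. Thus all irreducible unitary representations of $U_0(H)$ are obtained.
* For $t=k<\infty$ we recover the Kashiwara–Vergne decomposition of the oscillator representation, and Landsman's induction formula.

The weights (2) arise from a second polarization.

**Theorem C.** Let $r<k\le\infty$. The dense open set $S^{\rm reg}$ on which $\eta\psi^*\psi$ has $r$ distinct nonzero eigenvalues has an invariant positive Kähler structure with potential $\Phi$. It fibres holomorphically over $G/T$, where $T$ is the diagonal torus. Its quantization, twisted by the half-forms of $G/T$, is
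$$\mathcal F_{\rm hf}\cong\bigoplus_\lambda H^\lambda\otimes\overline{\pi_{\lambda+\sigma}},$$
summed over $\lambda\in\Lambda$ with $m,n$ strictly decreasing and $m_M+n_N>0$. For these $\lambda$, $\operatorname{Ind}_{\mathcal F_{\rm hf}}\pi_{\lambda+\sigma}\cong H^\lambda$.

Such direct sums can of course be written down by hand. The content of Theorems B and C is that they are geometric quantizations of Landsman's classical system. The polarizations are nonlinear, and we do not quantize the linear observables of $S$. The last result shows that this is necessary.

**Proposition D.** Suppose a nonzero direct sum of representations $\overline{\pi_\mu}$ carries a $G$-covariant regular representation of the Weyl relations over $(S,\omega)$. Then $\mu_M-\mu_{M+1}\ge k$ for every summand. In particular $k<\infty$.

The decomposition $S^\circ=G\times_KY$ below is an instance of the slice construction of Weinstein [W], also used in [Ho, P]. The ambient coordinates are those of the Siegel–Jacobi domain [Sa]. The use of torus weights in Section 5 follows the pattern of Chuah's models [Chu]. Proposition D is in the spirit of the theorems of Shale [Sh] and Chaiken [Cha].

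## 2. The polarization

Let $\mathbb D=\{Z\in\operatorname{Mat}_{N\times M}(\mathbb C):Z^*Z<1\}\cong G/K$. An element $g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$ acts by $gZ=(\gamma+\delta Z)(\alpha+\beta Z)^{-1}$. The points of $\mathbb D$ parametrize the $\eta$-orthogonal splittings of $\mathbb C^r$ into a positive and a negative subspace,
$$V_Z^+=\operatorname{im}\binom1Z,\qquad V_Z^-=\operatorname{im}\binom{Z^*}1 .$$
Put
$$g_Z=\begin{pmatrix}1&Z^*\\Z&1\end{pmatrix}\begin{pmatrix}(1-Z^*Z)^{-1/2}&0\\0&(1-ZZ^*)^{-1/2}\end{pmatrix}\in G,\qquad \varepsilon_Z=g_Z\eta g_Z^{-1}.$$
Thus $\varepsilon_Z=\pm1$ on $V_Z^\pm$, and $\varepsilon_Z\eta=g_Zg_Z^*$.

Each $Z$ defines a linear complex structure $I_Z\xi=i\xi\varepsilon_Z$ on $S$. Split $\xi g_Z=(a,b)$ and $\xi'g_Z=(a',b')$ into their first $M$ and last $N$ columns, and set
$$\langle\xi,\xi'\rangle_Z=\operatorname{tr}(a'^*a)+\operatorname{tr}(b^*b').$$
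This form is positive definite and Hermitian for $I_Z$. Moreover,
$$\operatorname{Im}\langle\xi,\xi'\rangle_Z=\operatorname{Im}\operatorname{tr}(\eta\,\xi'^*\xi),\qquad \langle\xi,\xi\rangle_Z=\operatorname{tr}(\varepsilon_Z\eta\,\xi^*\xi).\tag{3}$$
Hence $I_Z$ preserves $\omega$, and $\omega(\xi,I_Z\xi)=2\langle\xi,\xi\rangle_Z$. We now let $Z$ depend on the point of $S$.

**Lemma 1.** For $\psi\in S^\circ$ there is a unique $Z=Z(\psi)$ with $\psi V_Z^+\perp\psi V_Z^-$. It depends smoothly on $\psi$, and $Z(h\psi g^{-1})=gZ(\psi)$.

*Proof.* Put $P=\psi^*\psi\ge0$. The kernel of $P$ has no nonzero null vector, so $\eta$ is definite on it. Therefore $P+c\eta>0$ for a small real $c$ of suitable sign. If $\psi$ is injective we may take $c=0$.

Diagonalize the forms $P+c\eta$ and $\eta$ simultaneously. The operator $\eta(P+c\eta)=\eta P+c$ then has real nonzero eigenvalues. The sign of an eigenvalue is the sign of $\eta$ on its eigenvectors. Its positive and negative spectral subspaces are orthogonal for both $\eta$ and $P$. This proves existence.

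Conversely, if $V_Z^+$ and $V_Z^-$ are orthogonal for $P$, each is invariant under $\eta P+c$. Hence $\varepsilon_Z=\operatorname{sgn}(\eta P+c)$. This proves uniqueness, and therefore equivariance. The same $c$ works near $\psi$, so smoothness follows from the holomorphic functional calculus. ∎

**Proof of Theorem A.** Put $I_\psi=I_{Z(\psi)}$. This almost complex structure is invariant, compatible with $\omega$, and positive.

*Integrability.* Let $E=\operatorname{Hom}(\mathbb C^M,H)\oplus\operatorname{Hom}(H,\mathbb C^N)$, and let
$$Y=\{(u,w)\in E:\ wu=0,\text{ and }u\text{ is injective or }w\text{ is surjective}\}.$$
The map $(u,w)\mapsto wu$ is a holomorphic submersion along $Y$, so $Y$ is a complex submanifold of $E$. The formulas
$$u=\psi\binom1Z,\qquad w^*=\psi\binom{Z^*}1\tag{4}$$
define a diffeomorphism $\mathbb D\times S\to\mathbb D\times E$, $(Z,\psi)\mapsto(Z,u,w)$.

The equation $wu=0$ says that $\psi V_Z^+\perp\psi V_Z^-$. When it holds, $\ker\psi$ is the sum of its intersections with $V_Z^+$ and $V_Z^-$. It is then definite exactly when one of these intersections vanishes. So (4), with $Z=Z(\psi)$, is a diffeomorphism
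$$S^\circ\cong\mathbb D\times Y.\tag{5}$$
Differentiating (4) gives
$$d\psi\binom1Z=du-\psi\binom0{dZ},\qquad d\psi\binom{Z^*}1=dw^*-\psi\binom{dZ^*}0.$$
The first right-hand side is complex linear in $(dZ,du,dw)$, and the second is conjugate linear. Applying $I_Z$ to $d\psi$ multiplies the two left-hand sides by $i$ and $-i$ respectively. Thus (5) carries $I$ to the complex structure of $\mathbb D\times Y$.

*The potential.* Write $\psi g_{Z(\psi)}=(a,b)$. Then $\psi\eta\psi^*=aa^*-bb^*$, and $a,b$ have orthogonal ranges. Hence
$$\Phi(\psi)=\|a\|^2+\|b\|^2=\operatorname{tr}(\varepsilon\eta P),\qquad\varepsilon=\varepsilon_{Z(\psi)}.$$
The involution $\varepsilon$ anticommutes with $d\varepsilon$ and commutes with $\eta P$. So $\operatorname{tr}(d\varepsilon\,\eta P)=0$, and $d\Phi(\xi)=2\operatorname{Re}\langle\xi,\psi\rangle_{Z(\psi)}$. Thus $\partial\Phi(\xi)=\langle\xi,\psi\rangle_{Z(\psi)}$, and (3) gives
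$$\theta=\operatorname{Im}\partial\Phi,\qquad\omega=i\partial\bar\partial\Phi.\tag{6}$$

*Maximality.* Suppose $\psi v=0$ for a null vector $v\neq0$. Then $X=ivv^*\eta$ lies in the Lie algebra of $G$, with $X^2=0$ and $\psi X=0$. The group $\exp(sX)$ fixes $\psi$ and acts on $T_\psi S$ by $\xi\mapsto\xi-s\xi X$. This action has unbounded orbits, so it preserves no positive definite inner product. ∎

**Remark.** The choice of $Z(\psi)$ is forced by invariance. Let $h$ be $-1$ on $\psi V^-_{Z(\psi)}$ and $1$ on the orthogonal complement. Then $(h,\varepsilon_{Z(\psi)})$ fixes $\psi$, and its only fixed point in $\mathbb D$ is $Z(\psi)$. So $I$ is the only invariant almost complex structure on $S^\circ$ with values among the $I_Z$.

From (4), the action in the coordinates (5) is
$$(h,g)(Z,u,w)=\bigl(gZ,\ hu(\alpha+\beta Z)^{-1},\ (Z\gamma^*+\delta^*)^{-1}wh^{-1}\bigr).\tag{7}$$
The line bundle $\Delta=\wedge^MV_Z^+$ has the holomorphic frame $e(Z)=\wedge^M\binom1Z$, which satisfies
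$$|e(Z)|^2=\det(1-Z^*Z),\qquad g\,e(Z)=\det(\alpha+\beta Z)\,e(gZ).\tag{8}$$

## 3. Quantization in finite and infinite dimension

### The Liouville measure

Let $H_k=\mathbb C^k$ with $r\le k<\infty$. Fix a $G$-invariant measure $d_*Z$ on $\mathbb D$, independent of $k$. Identify $Y$ with the fibre $\{Z(\psi)=0\}$, so that $y=(a,b)\in S^\circ$ corresponds to $(a,b^*)\in E$.

Every $\psi\in S^\circ$ is uniquely $yg_Z^{-1}$ with $y\in Y$. Lebesgue measure $d\psi$ is invariant, so $d\psi=d_*Z\,d\sigma_k(y)$ for a smooth positive $U(k)\times K$-invariant measure $\sigma_k$ on $Y$. Choose $C_k$ so that
$$d\nu_k=C_ke^{-\|y\|^2}d\sigma_k$$
is a probability measure. The next proof shows that this is possible. Then
$$C_ke^{-\Phi}d\psi=d_*Z\,d\nu_k(y).\tag{9}$$

**Lemma 2.** Let $y$ have law $\nu_k$, and let $k\to\infty$. Then $y^*y/k\to1$, and the first $r$ rows of $y$ tend to a matrix of independent standard complex Gaussians. Both limits hold in distribution and for all moments.

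*Proof.* Non-injective maps form a null set. By the complex Wishart formula, the image of $d\psi$ under $\psi\mapsto P=\psi^*\psi$ is a constant times $(\det P)^{k-r}dP$.

Write $P=(g_Z^{-1})^*Qg_Z^{-1}$, where $Q=y^*y=\operatorname{diag}(Q_1,Q_2)>0$. Both $\det P$ and $dP$ are $G$-invariant. So $dP=j(Q)\,d_*Z\,dQ$, and $j$ can be computed at $Z=0$. There the lower left block of $P$ has differential $-(dZ\,Q_1+Q_2\,dZ)$. Thus $j$ is a constant times
$$\bigl|\det(Z\mapsto ZQ_1+Q_2Z)\bigr|^2.$$
This is a homogeneous polynomial, independent of $k$ and positive for $Q>0$.

Consequently $Q/k$ has density proportional to
$$j(Q)e^{-r\operatorname{tr}Q}\,\bigl(\det Q\;e^{-\operatorname{tr}Q}\bigr)^{k-r}.$$
The measure $j(Q)e^{-r\operatorname{tr}Q}dQ$ has full support and finite moments. The function $\det Q\,e^{-\operatorname{tr}Q}$ has its maximum at $Q=1$, and its supremum outside any neighbourhood of $1$ is strictly smaller. So the complement of such a neighbourhood contributes exponentially little to each moment. This proves the first limit.

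By $U(k)$-invariance, $y=UQ^{1/2}$, where $U:\mathbb C^r\to\mathbb C^k$ is a uniformly distributed isometry independent of $Q$. We may realize $U$ as $\Gamma(\Gamma^*\Gamma)^{-1/2}$ with $\Gamma$ a standard Gaussian matrix. By the law of large numbers, the first $r$ rows of $\sqrt k\,U$ tend to Gaussians. All moments converge, since $\mathbb E|\sqrt k\,U_{ij}|^{2p}\le p!$. The second limit follows from $y=(\sqrt k\,U)(Q/k)^{1/2}$. ∎

### The definition

Let $\Omega$ be $S^\circ$, or $S^{\rm reg}$ with the complex structure of Section 5. Equation (6) holds in both cases. Let $\mathcal L$ be the twisting line bundle, pulled back from $G/K$ or $G/T$.

The prequantum bundle is trivial, with invariant connection $\nabla=d-i\theta$. By (6), $\nabla^{0,1}=\bar\partial+\frac12\bar\partial\Phi$. So the polarized sections of the twisted bundle are $fe^{-\Phi/2}$, with $f$ a holomorphic section of $\mathcal L$. Put
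$$\|f\|_k^2=C_k\int_{\Omega(H_k)}|f|_{\mathcal L}^2\,e^{-\Phi}d\psi .$$

For $k<\infty$, let $\mathcal B(H_k)$ be the Hilbert space of holomorphic $f$ of finite norm. In both polarizations, dilation of $\psi$ extends to a holomorphic $\mathbb C^*$-action on the fibres over $G/K$ or $G/T$. Its unit circle preserves the norm. Hence $\mathcal B(H_k)$ is the orthogonal sum, over $d\in\mathbb Z$, of the spaces $\mathcal B^d(H_k)$ of sections with $f(s\psi)=s^df(\psi)$ for $s>0$.

For $\dim H=\infty$, choose an orthonormal basis and let $H_k$ be the span of its first $k$ vectors. Let $\mathcal B^d(H)$ be the space of all holomorphic sections on $\Omega(H)$ that are homogeneous of degree $d$ and satisfy $\sup_{k>r}\|f\|_k<\infty$. Put
$$\|f\|=\lim_{k\to\infty}\|f\|_k,\qquad\mathcal B(H)=\bigoplus_d\mathcal B^d(H).$$
We will prove that the limit exists, that it is a complete Hilbert norm, and that the result is independent of the basis. For a linear polarization this prescription gives the Bargmann–Segal space.

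Fock space is the conjugate of Bargmann–Segal space. To match the conventions of [L], we therefore define the quantization to be $\mathcal F=\overline{\mathcal B(H)}$.

### Two general lemmas

**Lemma 3.** Let $\dim H=\infty$ and fix $d$. Let $R=\bigoplus_\lambda R^\lambda$ be a finite orthogonal sum of Hilbert spaces. Let $R_k=\bigoplus_\lambda R_k^\lambda$, for $k>r$, be increasing closed subspaces with dense union and orthogonal projections $\Pi_k$. Let $F\mapsto f_F$ be a linear map from $R$ to holomorphic sections of degree $d$ on $\Omega(H)$. Assume that:

1. $F\mapsto f_F(\psi)$ is continuous for each $\psi$;
2. restriction of $f_F$ to $\Omega(H_k)$ maps $R_k$ onto $\mathcal B^d(H_k)$;
3. $\|f_F\|_k^2=\sum_\lambda c_k(\lambda)\|\Pi_kF_\lambda\|^2$, with $0<c_k(\lambda)<\infty$ and $c_k(\lambda)\to c(\lambda)\in(0,\infty)$.

Then $F\mapsto f_F$ is a bijection $R\to\mathcal B^d(H)$, and $\|f_F\|^2=\sum_\lambda c(\lambda)\|F_\lambda\|^2$.

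*Proof.* The norm formula and injectivity follow from assumption 3. Given $f\in\mathcal B^d(H)$, choose $F_k\in R_k$ with $f_{F_k}=f$ on $\Omega(H_k)$. The $F_k$ are bounded by assumption 3, so a subsequence has a weak limit $F$. By assumption 1, $f_F=f$ on every $\Omega(H_k)$. The union of these sets is dense in the open set $\Omega(H)$, so $f_F=f$. ∎

**Lemma 4.** Let $\mathcal F=\bigoplus_iW_i\otimes\overline{\pi_i}$, where the $W_i$ are unitary $U(H)$-modules and the $\pi_i$ are inequivalent discrete series representations. Let $\pi$ be a discrete series representation. Then the Rieffel integral converges absolutely on the algebraic span of the elementary tensors in the spaces $W_i\otimes\overline{\pi_i}\otimes\pi$. It gives $\operatorname{Ind}_{\mathcal F}\pi\cong W_i$ if $\pi\cong\pi_i$, and $0$ if there is no such $i$.

*Proof.* Different summands are orthogonal for the form. On $x\otimes\bar v\otimes z$ and $x'\otimes\bar v'\otimes z'$ in the $i$-th summand, the form is
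$$(x,x')\int_G\overline{(\pi_i(g)v,v')}\,(\pi(g)z,z')\,dg.$$
The centre of $G$ is compact, so both coefficients lie in $L^2(G)$. By Schur orthogonality the integral vanishes unless $\pi\cong\pi_i$. For $\pi=\pi_i$ it equals $d_\pi^{-1}(z,v)\overline{(z',v')}$, where $d_\pi$ is the formal degree. Thus $x\otimes\bar v\otimes z\mapsto d_\pi^{-1/2}(z,v)x$ induces the required equivariant unitary. ∎

The same proof applies to the double cover of $G$.

## 4. Proof of Theorem B

### Two classical inputs

*Harmonic polynomials.* Let $\mathcal P_k^d$ be the homogeneous polynomials of degree $d$ on $E(H_k)$, with the Fock norm, that is, the $L^2$ norm for the standard Gaussian measure. The group $K_{\mathbb C}=GL_M\times GL_N$ acts by
$$(\tau(\alpha,\delta)p)(u,w)=p(u\alpha,\delta^{-1}w).$$
Let $\mathcal H_k^d\subset\mathcal P_k^d$ be the orthogonal complement of the ideal generated by the entries of $wu$. Equivalently, it is the joint kernel of the operators $\sum_l\partial^2/\partial w_{jl}\partial u_{li}$. In particular $\mathcal H_k^d\subset\mathcal H_{k+1}^d$. Kashiwara and Vergne [KV, Part III] proved that for $k\ge r$, as a $U(k)\times K$-module,
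$$\mathcal H_k^d=\bigoplus_{\lambda\in\Lambda,\ |\lambda|=d}\mathcal H_k^\lambda,\qquad\mathcal H_k^\lambda\cong\overline{H_k^\lambda}\otimes\tau_\lambda.\tag{10}$$

*Holomorphic discrete series.* Let $\mathcal A_\mu$ be the space of holomorphic maps $F:\mathbb D\to\tau_\mu$ with
$$\int_{\mathbb D}\bigl\|\tau_\mu\bigl((1-Z^*Z)^{1/2},(1-ZZ^*)^{-1/2}\bigr)F(Z)\bigr\|^2d_*Z<\infty.\tag{11}$$
The group $G$ acts on it by
$$(g^{-1}F)(Z)=\tau_\mu\bigl((\alpha+\beta Z)^{-1},\,Z\gamma^*+\delta^*\bigr)F(gZ).\tag{12}$$
By Harish-Chandra's theorem [HC; Kn, Chapter VI], $\mathcal A_\mu\ne0$ exactly when (1) holds. In that case it is the irreducible square-integrable representation $\pi_\mu$.

### Functions on the fibre

**Lemma 5.** For $r\le k<\infty$, restriction identifies $\mathcal H_k^d$ with the holomorphic functions on $Y(H_k)$ that are homogeneous of degree $d$. There are no nonzero such functions for $d<0$.

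*Proof.* Let $\mathcal N\subset E(H_k)$ be the scheme defined by the $MN$ equations $wu=0$. The stratum where $\operatorname{rank}u=M-p$ and $\operatorname{rank}w=N-q$ has dimension
$$(M-p)(k+p)+(N-q)(k-M+p+q)=kr-MN-\bigl[(p+q)(k-r)+p^2+pq+q^2\bigr].$$
So $\mathcal N$ is a complete intersection. It is smooth along $Y$. The complement of $Y$ consists of the strata with $p,q\ge1$, and has codimension at least $3$. By Serre's criterion $\mathcal N$ is reduced and normal. Also $Y$ is dense in it.

It follows that a polynomial vanishing on $Y$ lies in the ideal generated by the entries of $wu$. This proves injectivity.

By the Riemann extension theorem for normal spaces, a holomorphic function $f$ on $Y$ extends to $\mathcal N$. Near $0$ it is therefore the restriction of a convergent power series. If $f$ is homogeneous of degree $d$, it is the restriction of the degree $d$ term of that series, and hence of the harmonic projection of that term. ∎

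The decomposition (10) is multiplicity free and $\nu_k$ is invariant. By Schur's lemma and Lemma 5, there are constants $0<c_k(\lambda)<\infty$ with
$$\int_Y|p|^2d\nu_k=\sum_{|\lambda|=d}c_k(\lambda)\|p_\lambda\|^2\qquad(p\in\mathcal H_k^d).\tag{13}$$
Fix a nonzero $p\in\mathcal H_r^\lambda$. It belongs to $\mathcal H_k^\lambda$ for every $k\ge r$, because this is the $\tau_\lambda$-isotypic component of $\mathcal H_k^d$. It depends only on the first $r$ rows of $y$. Applying Lemma 2 to $|p|^2$ gives
$$\lim_{k\to\infty}c_k(\lambda)=1.\tag{14}$$

### Finite dimension

Trivialize $\Delta^t$ by $e(Z)^t$. By (5) and Lemma 5, a holomorphic section of degree $d$ has the form
$$f_F(Z,u,w)=F(Z)(u,w)\tag{15}$$
for a unique map $F:\mathbb D\to\mathcal H_k^d$. This map is holomorphic, since evaluations at points of $Y$ span the dual of the finite-dimensional space $\mathcal H_k^d$.

The point $\psi=(a,b)g_Z^{-1}$ has coordinates $u=a(1-Z^*Z)^{1/2}$ and $w=(1-ZZ^*)^{1/2}b^*$. So (8), (9) and (13) give
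$$\|f_F\|_k^2=\sum_{|\lambda|=d}c_k(\lambda)\int_{\mathbb D}\bigl\|\tau\bigl((1-Z^*Z)^{1/2},(1-ZZ^*)^{-1/2}\bigr)F_\lambda(Z)\bigr\|^2\det(1-Z^*Z)^t\,d_*Z.\tag{16}$$
By (10) and (11), the integral is the squared norm of $F_\lambda$ in $\overline{H_k^\lambda}\otimes\mathcal A_{\lambda[t]}$. By (7) and (8), the action of $G$ on $F_\lambda$ is (12) with $\mu=\lambda[t]$. Therefore
$$\mathcal B^d(H_k)\cong\bigoplus_{|\lambda|=d}\overline{H_k^\lambda}\otimes\mathcal A_{\lambda[t]}.\tag{17}$$

### Infinite dimension

Let $\mathcal P^d$ be the completion of $\bigcup_k\mathcal P_k^d$. Its elements are continuous polynomials on $E(H)$, with $|p(y)|\le\|p\|\,\|y\|^d/\sqrt{d!}$. Restriction to $E(H_k)$ is the orthogonal projection onto $\mathcal P_k^d$. Cauchy's formula, applied separately to $u$ and $w$, gives
$$\mathcal P^d=\bigoplus_{|\lambda|=d}\overline{H^\lambda}\otimes\tau_\lambda.$$

Each summand is irreducible under $U_0(H)\times K$, by the Kirillov–Ol'shanskii theorem. The closure of $\bigcup_k\mathcal H_k^\lambda$ is a nonzero subspace of the $\lambda$-summand. It is invariant under $K$ and under $\bigcup_kU(k)$, which is dense in $U_0(H)$. So it is the whole summand.

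Thus the orthogonal projections $\Pi_k:\mathcal P^d\to\mathcal H_k^d$ tend strongly to the identity. They commute with $K_{\mathbb C}$, and $\Pi_kp=p$ on $Y(H_k)$.

Now apply Lemma 3 with $R^\lambda=\overline{H^\lambda}\otimes\mathcal A_{\lambda[t]}$, regarded as a space of holomorphic maps $\mathbb D\to\mathcal P^d$. Let $R_k$ consist of the maps with values in $\mathcal H_k^d$, and define $f_F$ by (15). Assumption 1 follows from the mean value inequality on $\mathbb D$. Assumption 2 is (17). Assumption 3 follows from (16) and (14).

Hence (15) is a unitary isomorphism
$$\bigoplus_{|\lambda|=d}\overline{H^\lambda}\otimes\mathcal A_{\lambda[t]}\longrightarrow\mathcal B^d(H).$$
It is equivariant for all of $U(H)\times G$. In particular, neither $\mathcal B^d(H)$ nor its norm depends on the basis.

In both finite and infinite dimension, (1) says that $\mathcal A_{\lambda[t]}\ne0$ exactly when $m_M+n_N+t\ge r$. Summing over $d$ and conjugating gives the decomposition in Theorem B. Lemma 4 gives the statements about induction. ∎

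## 5. Proof of Theorem C

### The complex structure

For $\psi\in S^{\rm reg}$, let
$$\rho_1>\dots>\rho_M>0>\rho_{M+1}>\dots>\rho_r$$
be the eigenvalues of $\eta\psi^*\psi$, and put $x_j=|\rho_j|$. The eigenlines $L_j$ are $\eta$-orthogonal, positive for $j\le M$ and negative for $j>M$. Give them the metric $|\eta|$. The lines $E_j=\psi L_j\subset H$ are mutually orthogonal. Put $E_0=(\sum_jE_j)^\perp$ and $\rho_0=0$.

Let $B_G\cong G/T$ be the manifold of such systems $(L_j)$, and $B_H$ the manifold of systems $(E_j)$. Give them the flag manifold complex structures for which the partial sums in the following orders vary holomorphically:
$$L_M,\dots,L_1,L_r,\dots,L_{M+1};\qquad E_1,\dots,E_M,E_0,E_{M+1},\dots,E_r.\tag{18}$$
As successive quotients, $L_j$ and $E_j$ for $1\le j\le r$ are holomorphic Hermitian line bundles. Their Chern connections are given by differentiation followed by orthogonal projection.

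Put $\zeta_j=\psi|_{L_j}$ for $j\le M$, and $\zeta_j=(\psi|_{L_j})^*$ for $j>M$. This identifies $S^{\rm reg}$ with the open subset
$$|\zeta_1|>\dots>|\zeta_M|>0,\qquad 0<|\zeta_{M+1}|<\dots<|\zeta_r|\tag{19}$$
of the holomorphic vector bundle
$$\bigoplus_{j\le M}\operatorname{Hom}(L_j,E_j)\oplus\bigoplus_{j>M}\operatorname{Hom}(E_j,L_j)\longrightarrow B_H\times B_G.$$
We give $S^{\rm reg}$ the resulting invariant complex structure. Note that $x_j=|\zeta_j|^2$ and $\Phi=\sum x_j$.

Let $v_j$ be a unit vector in $L_j$. Since $\operatorname{pr}_{E_j}\psi=\psi\operatorname{pr}_{L_j}$, the covariant derivative of $\psi|_{L_j}$ is $\operatorname{pr}_{E_j}d\psi|_{L_j}$. Therefore
$$\operatorname{Im}\partial\Phi=\sum_j\operatorname{Im}(\nabla\zeta_j,\zeta_j)=\sum_j\eta_{jj}\operatorname{Im}(d\psi\,v_j,\psi v_j)=\theta.$$
So (6) holds.

To check positivity, write a tangent vector to either flag manifold as $(z_{ij})_{i\prec j}$. Here $\prec$ is the relevant order in (18), and $z_{ij}$ maps the $i$-th piece to the $j$-th. Let $s_i$ be a local holomorphic frame of the $i$-th line bundle. The curvature formula for subquotients gives the Levi form of $\log|s_i|^2$ as
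$$\sum_{j\succ i}\epsilon_i\epsilon_j|z_{ij}|^2-\sum_{j\prec i}\epsilon_i\epsilon_j|z_{ji}|^2,$$
where $\epsilon_j=1$ on $B_H$ and $\epsilon_j=\eta_{jj}$ on $B_G$. Hence the Levi form of $\Phi$ is
$$\sum_jx_j|\partial\log x_j|^2+\sum_{i\prec j}(\rho_i-\rho_j)|z_{ij}^H|^2-\sum_{i\prec j}\eta_{ii}\eta_{jj}(\rho_i-\rho_j)|z_{ij}^G|^2.$$
By (18), the coefficient of every $|z_{ij}|^2$ is $|\rho_i-\rho_j|>0$. The first sum is positive on nonzero vertical vectors. So the structure is positive Kähler.

### The sections

The canonical bundle of $B_G$ is
$$\bigotimes_{i\prec j}L_i\otimes L_j^*=\bigotimes_jL_j^{2\sigma_j}.$$
Indeed, the exponent of $L_j$ is the number of its successors minus the number of its predecessors in (18), and this gives (2). So the twisting bundle is $\mathcal L=\bigotimes_jL_j^{\sigma_j}$. It is equivariant for the double cover of $G$, because the $\sigma_j$ are congruent modulo $\mathbb Z$ and $\bigotimes_jL_j=\det$.

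Let $k<\infty$. The torus that rotates the $\zeta_j$ preserves the norm, so $\mathcal B(H_k)$ is the orthogonal sum of its weight spaces. The fibre (19) is a connected Reinhardt domain. Thus a weight vector is a Laurent monomial
$$\prod_{j\le M}\zeta_j^{\lambda_j}\prod_{j>M}\zeta_j^{-\lambda_j},\qquad\lambda\in\mathbb Z^r,$$
times a holomorphic section of
$$\Bigl(\bigotimes_jE_j^{-\lambda_j}\Bigr)\boxtimes\Bigl(\bigotimes_jL_j^{\lambda_j+\sigma_j}\Bigr).$$

*The factor on $B_H$.* Since $k>r$, the Borel–Weil theorem says that this bundle has nonzero sections exactly when $\lambda\in\Lambda$. The space of sections is then $\overline{H_k^\lambda}$.

Explicitly, let $v_\lambda$ be a unit highest weight vector of $(\mathbb C^r)^\lambda$. An orthonormal frame of $(E_j)$ is an isometry $U:\mathbb C^r\to H$. It induces an isometry $U^\lambda:(\mathbb C^r)^\lambda\to H^\lambda$. The section attached to $\bar v$ is
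$$U\longmapsto(U^\lambda v_\lambda,v).\tag{20}$$
By Schur orthogonality, its squared norm for the invariant probability measure on $B_{H_k}$ is $\|v\|^2/\dim H_k^\lambda$.

*The factor on $B_G$.* Apply Borel–Weil to the compact fibres of $B_G\to\mathbb D$. There are no nonzero sections unless $\lambda+\sigma$ is $K$-dominant, which by (2) means that $m$ and $n$ are strictly decreasing. In that case the fibrewise sections form the homogeneous holomorphic bundle on $\mathbb D$ with fibre $\tau_{\lambda+\sigma}$. Integration over the fibres identifies the square-integrable sections with $\mathcal A_{\lambda+\sigma}$. Since
$$(\lambda+\sigma)_M-(\lambda+\sigma)_{M+1}=m_M+n_N+r-1,$$
this space is nonzero exactly when $m_M+n_N>0$. We give it the norm of $L^2(B_G)$.

*The norm.* The group $U(k)\times G$ is transitive on each level set of $x=(x_j)$. So the measure (9) is the product of the invariant probability measures on $B_{H_k}$ and on the fibre torus, a fixed invariant measure on $B_G$, and the law of $x$. The $x_j$ are the eigenvalues of $y^*y$ under $\nu_k$. The section attached to $F_\lambda\in\overline{H_k^\lambda}\otimes\mathcal A_{\lambda+\sigma}$ therefore has degree $|\lambda|$ and squared norm $c_k'(\lambda)\|F_\lambda\|^2$, where
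$$c_k'(\lambda)=\frac{\mathbb E_{\nu_k}\prod_jx_j^{|\lambda_j|}}{\dim H_k^\lambda}\in(0,\infty).$$
This proves the decomposition for $k<\infty$.

### Infinite dimension

By Lemma 2, the numerator of $c_k'(\lambda)$ is asymptotic to $k^{|\lambda|}$. By Weyl's dimension formula, $\dim H_k^\lambda/k^{|\lambda|}$ has a finite positive limit. So $c_k'(\lambda)$ has a finite positive limit.

Formula (20) also defines a holomorphic section when $\dim H=\infty$. Indeed, $U^\lambda v_\lambda$ is a tensor product of powers of the Plücker vectors of the subspaces $E_1+\dots+E_i$, for $i\le M$, and $\overline{E_j+\dots+E_r}$, for $j>M$. All of these subspaces vary holomorphically.

The restriction of (20) to $B_{H_k}$ depends only on the projection of $v$ to $H_k^\lambda$. The spaces $H_k^\lambda$ increase, and their union is dense in $H^\lambda$ by irreducibility. So Lemma 3 applies with
$$R^\lambda=\overline{H^\lambda}\otimes\mathcal A_{\lambda+\sigma},\qquad R_k^\lambda=\overline{H_k^\lambda}\otimes\mathcal A_{\lambda+\sigma}.$$
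The resulting isomorphism is equivariant, so the space and its norm are again independent of the basis. Summing over $d$, conjugating and applying Lemma 4 completes the proof. ∎

## 6. Proof of Proposition D

The hypothesis means that the representation space carries unitaries $W(\psi)$, strongly continuous on finite-dimensional subspaces of $S$, with
$$W(\psi)W(\psi')=e^{i\omega(\psi,\psi')/2}W(\psi+\psi'),\qquad gW(\psi)g^{-1}=W(\psi g^{-1}).$$
Consider the subgroup $SU(1,1)$ acting on coordinates $M$ and $M+1$. Let $A$ be the self-adjoint generator of its rotation subgroup $\operatorname{diag}(e^{is},e^{-is})$.

The $K$-types of $\pi_\mu$ show that this generator has least eigenvalue $\mu_M-\mu_{M+1}>0$ on $\pi_\mu$. So $A$ is semibounded, and it suffices to prove that $|A|\ge l$ for every positive integer $l\le k$.

By the Stone–von Neumann theorem for $S(H_l)$, the representation space factors as $\mathcal K_l\otimes\mathcal K'$. The Weyl operators of $S(H_l)$ act irreducibly on $\mathcal K_l$ and trivially on $\mathcal K'$. By covariance, the universal cover of $SU(1,1)$ acts as the oscillator representation on $\mathcal K_l$ tensored with a continuous unitary representation on $\mathcal K'$. Thus
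$$A=A_l\otimes1+1\otimes A'.$$

Up to sign, $A_l$ is the Hamiltonian of $2l$ harmonic oscillators of frequency one. Change the sign of all three generators if necessary, so that $A_l$ has spectrum $\{l,l+1,\dots\}$. Then $A$ is unbounded above, hence bounded below. So $A'\ge c$ for some real $c$.

There is $X\in\mathfrak{su}(1,1)$ such that $\operatorname{Ad}(e^{sX})+\operatorname{Ad}(e^{-sX})$ multiplies the rotation generator by $2\cosh s$. Every unitary conjugate of $A'$ is also bounded below by $c$. Hence, for smooth vectors $v$,
$$\cosh(s)\,(A'v,v)\ge c\|v\|^2\qquad\text{for all }s.$$
Letting $s\to\infty$ gives $(A'v,v)\ge0$. Smooth vectors form a core, so $A'\ge0$ and $A\ge l$. ∎
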